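\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\UNil}{\operatorname{UNil}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Pin}{\mathrm{Pin}^-}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Freedman's theorem for symmetric knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a strongly positive amphichiral or freely periodic knot with Alexander polynomial one bounds a locally flat disk which is invariant under the linear action on the $4$-ball. In the amphichiral case the surgery obstruction group contains one of Cappell's infinitely generated $\UNil$ groups, and we cancel the obstruction using the spheres that surround the fixed points. For every $q\geq 2$ we also construct a $q$-periodic knot with Alexander polynomial one which is not equivariantly slice. Together with a theorem of Boyle and Chen, this shows that Freedman's theorem holds equivariantly for a symmetry of prime order if and only if its fixed point set is not a circle.
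\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetry} of a knot $K$ in $S^3$ is a diffeomorphism $g\neq 1$ of $S^3$ of finite order with $g(K)=K$. Every such $g$ is conjugate to an isometry \cite{DiL}, so we assume that $g\in O(4)$. The cyclic group $G=\langle g\rangle$ then acts linearly on the ball $B^4$.

The knot is \emph{freely periodic} if $G$ acts freely on $S^3$. It is \emph{$q$-periodic} if $g$ is a rotation of order $q$ about an axis disjoint from $K$, and \emph{strongly invertible} if $g$ is a half-turn about an axis meeting $K$ twice. If $g$ is the point reflection
\[
\rho=\operatorname{diag}(-1,-1,-1,1),
\]
then $K$ contains both fixed points of $\rho$ or neither. It is called \emph{strongly negative amphichiral} in the first case and \emph{strongly positive amphichiral} in the second.

We begin by recalling Freedman's theorem, in which $\Delta_K(t)$ is the Alexander polynomial and $\doteq$ denotes equality up to units.

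\begin{theorem}[Freedman, \cite{Fr,FQ}]\label{freedman}
If $\Delta_K(t)\doteq 1$, then $K$ bounds a locally flat disk $D\subset B^4$ with $\pi_1(B^4-D)\cong\ZZ$.
\end{theorem}

\begin{definition}\label{def-slice}
An \emph{equivariant slice disk} for $K$ consists of a locally linear action of $G$ on $B^4$, extending the action on $S^3$, and an invariant properly embedded disk $D$ with $\partial D=K$. We require $D$ to be locally flat in the equivariant sense: near each of its points, it is a linear subspace in some linear chart for the stabilizer. If such a disk exists, $K$ is \emph{equivariantly slice}.
\end{definition}

In the introduction to \cite{BC}, Boyle and Chen raise the problem of finding equivariant versions of Theorem~\ref{freedman}. We consider it in the following form.

\begin{question}\label{question}
For which symmetries is every invariant knot with $\Delta_K(t)\doteq 1$ equivariantly slice?
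\end{question}

The answer depends on the symmetry. Boyle and Issa found strongly invertible counterexamples \cite[Example 4.8]{BI}. Boyle and Chen proved that the answer is positive for strongly negative amphichiral knots \cite{BC}, and Boyle, Chen and Conway showed that the action on $B^4$ can then be taken to be linear \cite{BCC}. For periodic knots, obstructions to equivariant sliceness were given by Cha and Ko \cite{CK} and by Davis and Naik \cite{DN}. Boyle and Musyt determined which freely periodic knots bound a smooth invariant orientable surface of some genus \cite{BM}. To our knowledge, Question~\ref{question} has remained open for strongly positive amphichiral knots and for freely periodic knots. Our main result settles both cases.

\begin{theorem}\label{main}
Let $K$ be a knot with $\Delta_K(t)\doteq 1$ which is either
\begin{enumerate}
\item freely periodic, of any period, or
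\item strongly positive amphichiral.
\end{enumerate}
Then $K$ has an equivariant slice disk $D$ for the linear action on $B^4$, and $\pi_1(B^4-D)\cong\ZZ$.
\end{theorem}

Part (1) comes from applying Freedman's theorem to the quotient of the knot exterior and then recognizing the resulting action. Most of the work is in part (2). As in \cite{BC}, we use $\Pin$ bordism to set up a surgery problem in a non-orientable quotient. In \cite{BC} the fundamental group of this problem is $\ZZ$, and the obstruction group has order two. Here the fundamental group is infinite dihedral, and the obstruction group is infinitely generated, because it contains Cappell's group $\UNil$ \cite{Cap,CD}.

Two observations remove this difficulty. The first is that the obstruction is carried entirely by self-intersections labeled by reflections. The second is that the boundary of our $4$-manifold contains two projective planes, coming from the two fixed points. The sphere covering such a plane has intersection number zero with everything, but it has exactly one double point, labeled by a reflection. Adding these spheres cancels the unwanted self-intersections and changes no intersection numbers. Related effects of projective planes on $\UNil$ in dimension three are studied by Jahren and Kwasik \cite{JK}.

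Rotations behave differently, as one can see from classical constructions of link polynomials.

\begin{theorem}\label{periodic}
For every $q\geq 2$ there is a $q$-periodic knot with $\Delta_K(t)\doteq 1$ which is not equivariantly slice.
\end{theorem}

These results complete the answer to Question~\ref{question} for symmetries of prime order; see Table~\ref{table}.

\begin{corollary}\label{dichotomy}
Let $G\subset O(4)$ be a non-trivial finite cyclic group. If no element of $G$ has a circle as its fixed point set in $S^3$, then every $G$-invariant knot with Alexander polynomial one is equivariantly slice. If $G$ has prime order, the converse also holds.
\end{corollary}

\begin{table}[ht]
\begin{tabular}{|l|l|c|l|}
\hline
Fixed set & Type of knot & Always slice? & Reference\\ \hline\hline
empty & freely periodic & yes & Theorem \ref{main}(1)\\ \hline
two points & strongly positive amphichiral & yes & Theorem \ref{main}(2)\\ \hline
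two points & strongly negative amphichiral & yes & \cite{BC}\\ \hline
circle & periodic & no & Theorem \ref{periodic}\\ \hline
circle & strongly invertible & no & \cite{BI}\\ \hline
sphere & mirror symmetric & yes & elementary\\ \hline
\end{tabular}
\medskip
\caption{Equivariant sliceness of knots with $\Delta_K(t)\doteq 1$.}\label{table}
\end{table}

In Section~\ref{sec-disks} we reduce Theorem~\ref{main} to the construction of a disk exterior, and in Section~\ref{sec-forms} we study forms over the infinite dihedral group. Theorem~\ref{main} is proved in Section~\ref{sec-main}, and Theorem~\ref{periodic} and Corollary~\ref{dichotomy} in Section~\ref{sec-periodic}.

\section{Preliminaries}

In this section we fix notation and state the results of $4$-dimensional topology that we use. Four-manifolds are topological and may be non-orientable.

\subsection{Knot exteriors}
Let $N$ be an invariant closed tubular neighborhood of $K$, and let $\Omega$ be the infinite cyclic cover of $S^3-\Int N$. The group $H_2(\Omega)$ vanishes for every knot, and $H_1(\Omega)=0$ exactly when $\Delta_K(t)\doteq 1$. In that case $\Omega$ is acyclic. Its boundary is a cylinder whose fundamental group is generated by the Seifert longitude $\ell$ of $K$.

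Let $\Gamma$ be the group of all lifts to $\Omega$ of elements of $G$. It is an extension
\begin{equation}\label{ext}
1\longrightarrow\langle t\rangle\longrightarrow\Gamma\longrightarrow G\longrightarrow 1,
\end{equation}
where $t$ generates the deck group. We will use Smith theory in the following form: a smooth map of prime order $p$ on an acyclic manifold has a non-empty, mod $p$ acyclic fixed point set \cite[Chapter III]{Bre}.

\subsection{Intersection numbers}
Let $\pi$ be a group with a character $w\colon\pi\to\{\pm1\}$. Give $\Lambda=\ZZ[\pi]$ the involution $\bar h=w(h)h^{-1}$ for $h\in\pi$, and put $Q=\Lambda/\{c-\bar c\mid c\in\Lambda\}$. A \emph{quadratic form} on a left $\Lambda$-module is a Hermitian form $\lambda$, together with a $Q$-valued function $\mu$, such that
\begin{equation}\label{quad}
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \mu(cx)=c\mu(x)\bar c,\qquad \lambda(x,x)=\mu(x)+\overline{\mu(x)}.
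\end{equation}
Wall's group $L_4^h(\Lambda)$ consists of nonsingular quadratic forms on finitely generated free modules, up to addition of hyperbolic forms \cite{Wall}.

Suppose $W$ is a smooth $4$-manifold with fundamental group $\pi$ and orientation character $w$, whose universal cover is spin. Every element of $\pi_2(W)$ is then represented by a \emph{framed} immersed sphere, meaning one with trivial normal bundle, and this sphere is unique up to regular homotopy. Intersections and self-intersections of framed spheres define a quadratic form $(\lambda,\mu)$ on $\pi_2(W)$; see \cite[Chapter 5]{Wall} and \cite[Chapter 1]{FQ}.

\subsection{Results of Freedman and Quinn}
Finite groups, $\ZZ$, and the infinite dihedral group are all \emph{good} in the sense of \cite{FQ}.

\begin{theorem}[{\cite[Chapter 5]{FQ}, \cite{PRT}}]\label{spheres}
Let $W$ be a connected $4$-manifold with good fundamental group. Let $x_1,\dots,x_k,y_1,\dots,y_k$ be framed immersed spheres with
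\[
\lambda(x_i,x_j)=0,\qquad \mu(x_i)=0,\qquad \lambda(x_i,y_j)=\delta_{ij}.
\]
Then the $x_i$ are regularly homotopic to disjoint, framed, locally flat embedded spheres which have geometrically dual immersed spheres.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.1A]{FQ}}]\label{scob}
A compact $5$-dimensional $s$-cobordism with good fundamental group, which is a product along the boundary, has a topological product structure extending the given one.
\end{theorem}

\begin{theorem}[{\cite[\S 11.7]{FQ}}]\label{homsphere}
A knot with Alexander polynomial one in a homology $3$-sphere bounds a locally flat disk in a contractible $4$-manifold, whose exterior is homotopy equivalent to $S^1$.
\end{theorem}

We also use the standard properties of Whitehead torsion for compact topological manifolds \cite[Essay III]{KS}, and the fact that $\Wh(\ZZ)=\Wh(\ZZ/2)=0$.

\section{Invariant disks and their exteriors}\label{sec-disks}

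Throughout this section $K$ is freely periodic or strongly positive amphichiral. In the second case let $O$ be the union of two small round balls, disjoint from $N$ and centered at the fixed points. In the first case let $O=\emptyset$. Then $G$ acts freely on $S^3-\Int O$, and we put
\[
M=(S^3-\Int O)/G,\qquad X=\bigl(S^3-\Int(N\cup O)\bigr)/G.
\]

\begin{definition}
A \emph{model} for $K$ is a second $3$-sphere $S_0$ with a linear action of $G$ and an invariant great circle $U$, of the same type as $K$, together with an equivariant diffeomorphism $N\cup O\to N_0\cup O_0$ taking $K$ to $U$. Here $N_0$, $O_0$, and likewise $M_0$, $X_0$, are defined for $U$ as above.
\end{definition}

A model identifies $\partial X$ with $\partial X_0$, and so it determines a closed $3$-manifold
\[
Y=X\cup(\partial X\times I)\cup X_0 .
\]
Making the same gluing before dividing by $G$ gives a $G$-cover $\widehat Y\to Y$.

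The next lemma is the infinite repetition argument of Mazur and Stallings \cite{Sta}. It spares us from deciding whether a $4$-dimensional $s$-cobordism is a product. An equivariant Schoenflies theorem plays a similar role in \cite{BCC}.

\begin{lemma}\label{swindle}
Let $Z$ be a compact $4$-dimensional $s$-cobordism from $M$ to $M_0$ with good fundamental group and with side boundary $\partial M\times I$. Then there is a homeomorphism
\[
Z\cup_{M_0}\bigl(M_0\times[0,\infty)\bigr)\longrightarrow M\times[0,\infty)
\]
which is the identity on $M$, and which on the side boundary is the product of the identity of $\partial M$ with a homeomorphism of half-lines.
\end{lemma}

\begin{proof}
Let $Z'$ be $Z$ turned upside down. Regard $Z\times I$ as a cobordism, relative to the boundary, from $M\times I$ to
\[
(Z\times 0)\cup(M_0\times I)\cup(Z\times 1)\;\cong\; Z\cup_{M_0}Z'.
\]
It is an $s$-cobordism. By Theorem~\ref{scob}, $Z\cup_{M_0}Z'\cong M\times I$, by a homeomorphism which is the identity at both ends and has product form on the side. In the same way $Z'\cup_M Z\cong M_0\times I$. The lemma follows by bracketing an infinite stack in two ways:
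\[
Z\cup(Z'\cup Z)\cup(Z'\cup Z)\cup\cdots\;=\;(Z\cup Z')\cup(Z\cup Z')\cup\cdots.\qedhere
\]
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $K$ has a model for which $Y$ bounds a compact $4$-manifold $E$ such that
\begin{enumerate}
\item[(i)] the inclusion $X_0\to E$ is a homotopy equivalence, and
\item[(ii)] the cover $\widehat Y\to Y$ extends to a $G$-cover $\widehat E\to E$.
\end{enumerate}
Then $K$ has an equivariant slice disk $D$ for the linear action on $B^4$, and $\pi_1(B^4-D)\cong\ZZ$.
\end{proposition}

\begin{proof}
Let $Z=E\cup\bigl((N/G)\times I\bigr)$. This is a cobordism from $M$ to $M_0$ with side boundary $\partial M\times I$, and it has the $G$-cover $\widehat Z=\widehat E\cup(N\times I)$.

By (i), the inclusion $M_0\to Z$ is a homotopy equivalence. It is simple. In the amphichiral case this holds because $\Wh(\ZZ/2)=0$. In the free case $X_0$ is a solid torus, and by the sum formula the torsion of $(Z,M_0)$ is the image of the torsion of $(E,X_0)$, which lies in $\Wh(\ZZ)=0$.

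The cover $\widehat Z$ restricts to the universal covers of both $M$ and $M_0$. Hence $\pi_1(M)\to\pi_1(Z)\cong G$ is an isomorphism, and by duality $M\to Z$ is also a simple homotopy equivalence. So Lemma~\ref{swindle} applies.

Lift the homeomorphism of that lemma to the universal covers, choosing the lift which is the identity on $S^3-\Int O$. This lift is $G$-equivariant. It has product form on the side boundary, so it extends over the product of $O$ with a half-line. Setting $C=\widehat Z\cup(O\times I)$, we obtain an equivariant homeomorphism
\[
C\cup\bigl(S_0\times[0,\infty)\bigr)\longrightarrow S^3\times[0,\infty)
\]
which is the identity on $S^3$. Now take one-point compactifications. The right side becomes $B^4$ with its linear action, and the left side becomes the union of $C$ and the cone on $S_0$.

On the left we have the invariant disk
\[
D=(K\times I)\cup\operatorname{cone}(U),\qquad K\times I\subset N\times I.
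\]
It is a linear subspace near the cone point. Elsewhere it is locally flat and lies in the free part of the action. Its complement is homotopy equivalent to $\widehat E\cup(O\times I)$, which by (i) is homotopy equivalent to $S_0-U\simeq S^1$.
\end{proof}

\section{Forms over the infinite dihedral group}\label{sec-forms}

In this section
\[
D_\infty=\langle a,b\mid a^2=b^2=1\rangle,\qquad w(a)=w(b)=-1,\qquad \Lambda=\ZZ[D_\infty].
\]
The elements with $w=1$ are the powers of $t=ab$. The elements with $w=-1$ are the \emph{reflections}. Each reflection $r$ has order two, is conjugate to exactly one of $a$ and $b$, and satisfies $\bar r=-r$.

\begin{lemma}\label{kernel}
Let $(\lambda,\mu)$ be a quadratic form over $\Lambda$. If $\lambda(x,x)=0$, then $\mu(x)$ is a finite sum of distinct reflections, each of which has order two in $Q$.
\end{lemma}

\begin{proof}
The relations defining $Q$ are $t^j=t^{-j}$ and $2r=0$. So we can write uniquely
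\[
\mu(x)=n_0+\sum_{j>0}n_jt^j+\sum_r\varepsilon_r r,\qquad n_j\in\ZZ,\quad\varepsilon_r\in\ZZ/2.
\]
By \eqref{quad}, $\lambda(x,x)=2n_0+\sum_{j>0}n_j(t^j+t^{-j})$. Hence all the $n_j$ vanish.
\end{proof}

\begin{definition}
A form is \emph{metabolic} if its module has a basis $x_1,\dots,x_k,y_1,\dots,y_k$ with $\lambda(x_i,x_j)=0$ and $\lambda(x_i,y_j)=\delta_{ij}$. No condition is placed on $\mu$.
\end{definition}

Hyperbolic forms are metabolic, as are sums and negatives of metabolic forms.

\begin{definition}
Let $V$ be a finitely generated free abelian group. Let $\alpha$ and $\beta$ be skew-symmetric integral forms on $V$ and $V^*$ whose adjoints have nilpotent composite $V\to V^*\to V$. The associated \emph{nil form} is the Hermitian form on $\Lambda\otimes(V\oplus V^*)$ given, for $x,x'\in V$ and $\xi,\xi'\in V^*$, by
\[
\lambda(x,\xi)=\xi(x),\qquad\lambda(x,x')=\alpha(x,x')\,a,\qquad\lambda(\xi,\xi')=\beta(\xi,\xi')\,b .
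\]
\end{definition}

Cappell's Mayer--Vietoris sequence for the free product $\langle a\rangle*\langle b\rangle$ contains the segment
\[
L_4^h(\ZZ[\langle a\rangle])\oplus L_4^h(\ZZ[\langle b\rangle])\longrightarrow L_4^h(\Lambda)/\UNil_4\longrightarrow L_3(\ZZ)=0,
\]
in which all involutions are twisted by $w$. By its definition, $\UNil_4$ is represented by quadratic refinements of nil forms. This gives the following statement; see also \cite{CD}.

\begin{theorem}[Cappell, \cite{Cap}]\label{cappell}
The group $L_4^h(\Lambda)$ is generated by forms extended from $\ZZ[\langle a\rangle]$, forms extended from $\ZZ[\langle b\rangle]$, and quadratic forms whose underlying Hermitian form is a nil form.
\end{theorem}

\begin{lemma}\label{nil}
Every nil form is metabolic.
\end{lemma}

\begin{proof}
We use induction on the rank of $V$. If $V\neq 0$, the nilpotence condition shows that one of $\alpha$ and $\beta$ is degenerate. By symmetry we may assume that $\alpha(x,-)=0$ for some primitive $x\in V$. Choose $\xi\in V^*$ with $\xi(x)=1$. Then $\lambda(x,x)=0$ and $\lambda(x,\xi)=1$, so $x$ and $\xi$ span a nonsingular metabolic summand.

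Its orthogonal complement is isometric to $x^\perp/\Lambda x$. Put $V'=V/\ZZ x$, and identify $(V')^*$ with the annihilator of $x$ in $V^*$. Then
\[
x^\perp/\Lambda x=\Lambda\otimes\bigl(V'\oplus(V')^*\bigr),
\]
and the form on this module is given by the same formulas, using the form $\alpha'$ induced by $\alpha$ and the restriction $\beta'$ of $\beta$. The adjoint of $\alpha$ kills $x$ and takes values in $(V')^*$. Hence the composite of the adjoints of $\alpha'$ and $\beta'$ is induced by the original composite, and is nilpotent. So $x^\perp/\Lambda x$ is a nil form of smaller rank, and it is metabolic by induction.
\end{proof}

\begin{proposition}\label{metabolic}
Every nonsingular quadratic form on a finitely generated free $\Lambda$-module becomes metabolic after adding a hyperbolic form.
\end{proposition}

\begin{proof}
It suffices to show that $L_4^h(\Lambda)$ is generated by metabolic forms. With the twisted involution, $L_4^h(\ZZ[\langle a\rangle])\cong\ZZ/2$ by \cite[Theorem 13A.1]{Wall}. Consider the form with basis $e,f$ given by
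\[
\lambda(e,e)=\lambda(f,f)=0,\qquad\lambda(e,f)=1,\qquad\mu(e)=\mu(f)=a.
\]
It is a quadratic form because $a+\bar a=0$. Under the augmentation $\ZZ[\langle a\rangle]\to\ZZ/2$ it becomes a form with Arf invariant one, so it generates the group. It is metabolic. The same holds for $b$, and Theorem~\ref{cappell} and Lemma~\ref{nil} complete the proof.
\end{proof}

The proposition does not say that $L_4^h(\Lambda)$ vanishes, since $\mu(x_i)$ need not be zero. By Lemma~\ref{kernel}, however, $\mu(x_i)$ involves only reflections.

\section{Freedman's theorem for free and amphichiral symmetries}\label{sec-main}

In this section we prove Theorem~\ref{main} by verifying the hypotheses of Proposition~\ref{reduction}. We assume throughout that $\Delta_K(t)\doteq 1$, so that $\Omega$ is acyclic.

\subsection{Freely periodic knots}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $n$ be the order of $G$. The generator $g$ preserves the orientations of $S^3$ and of $K$, since it has no fixed points on either. So the extension \eqref{ext} is central, and as $G$ is cyclic, $\Gamma$ is abelian. It acts freely on $\Omega$, so it is torsion-free by Smith theory. Therefore $\Gamma\cong\ZZ$.

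Since $X=\Omega/\Gamma$ and $\Omega$ is acyclic, we have $H_1(X)=\Gamma$, and $\Omega$ is the infinite cyclic cover of $X$. The cylinder $\partial\Omega$ is connected, so $H_1(\partial X)\to H_1(X)$ is onto. Its kernel is generated by the image $\bar\ell$ of the Seifert longitude. In particular, $\bar\ell$ is primitive.

Let $X_0$ be a solid torus, attached to $N/G$ so that $\bar\ell$ bounds a meridian disk. The curve $\bar\ell$ winds $n$ times around $N/G$, so $M_0=(N/G)\cup X_0$ is a lens space with fundamental group $G$. Its universal cover is a sphere with a linear free action, in which the core of $N/G$ lifts to a great circle. This is our model. The manifold $Y$ is the Dehn filling of $X$ along $\bar\ell$.

Choose a simple closed curve $m\subset\partial X$ meeting $\bar\ell$ once. It generates $H_1(X)$, so filling $X$ along $m$ gives a homology sphere. The core of the filling has exterior $X$, and thus has Alexander polynomial one. By Theorem~\ref{homsphere}, this core bounds a disk with exterior $E\simeq S^1$.

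We have $\partial E=Y$, and $m$ generates $\pi_1(E)$. Since $m$ is isotopic in $X_0$ to its core, the inclusion $X_0\to E$ is a homotopy equivalence. The map $H_1(Y)\to H_1(E)$ is an isomorphism, so the cover $\widehat Y$ extends over $E$. Now apply Proposition~\ref{reduction}.
\end{proof}

\subsection{The dihedral cover}

For the rest of this section $K$ is strongly positive amphichiral and $G=\langle\rho\rangle$. Let $\wt X\subset\Omega$ be the preimage of $X$.

\begin{lemma}\label{cover}
The group $\Gamma$ is infinite dihedral, and its reflections are the lifts of $\rho$. It acts freely on $\wt X$, with quotient $X$. The boundary of $\wt X$ consists of $\partial\Omega$ and one sphere $\Sigma_r$ for each reflection $r$, and the stabilizer of $\Sigma_r$ is $\{1,r\}$. Moreover, $H_1(\wt X)=0$, and the spheres $\Sigma_r$ generate $H_2(\wt X)$.
\end{lemma}

\begin{proof}
The map $\rho$ reverses the orientation of $S^3$ and preserves that of $K$, so it reverses the meridian. Any lift $r$ therefore satisfies $rtr^{-1}=t^{-1}$. Its square is a power of $t$ which commutes with $r$, so $r^2=1$. Hence $\Gamma\cong D_\infty$.

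The fixed point set of $r$ in $\Omega$ is discrete, and it is mod $2$ acyclic by Smith theory. So it is a single point. Conversely, each point of $\Omega$ lying over a fixed point of $\rho$ is fixed by exactly one lift of $\rho$. Thus $\wt X$ is obtained from $\Omega$ by removing one open ball for each reflection. The homological statements follow from the Mayer--Vietoris sequence, because $\Omega$ is acyclic.
\end{proof}

We now construct a model. Let $U$ be the great circle in the plane of the first two coordinates, with the same involution $\rho$. Lemma~\ref{cover} applies to $U$ as well, and gives $\Omega_0$, $\Gamma_0$ and $\wt X_0$. Here $\wt X_0$ is simply connected, so $\pi_1(X_0)=\Gamma_0$.

Both $N/G$ and $N_0/G$ are solid Klein bottles, so there is an equivariant diffeomorphism $N\to N_0$ taking $K$ to $U$. After composing with $\rho$ if necessary, we may assume that it preserves orientation. On $H_1(\partial N)$, the map $\rho$ fixes the Seifert longitude and negates the meridian, and the same is true for $N_0$. The diffeomorphism therefore matches the longitudes up to sign, and so it lifts to a diffeomorphism $\partial\Omega\to\partial\Omega_0$. Conjugation by this lift identifies $\Gamma$ with $\Gamma_0$. We identify both groups with $D_\infty$.

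For $r=a$ and $r=b$, the reflection $r$ acts by $-1$ on the ball bounded by $\Sigma_r$, both in $\Omega$ and in $\Omega_0$. Choose an orientation preserving linear identification of these two balls, and extend it $\Gamma$-equivariantly to all the balls. This descends to an equivariant diffeomorphism $O\to O_0$ and completes the model.

By construction, $Y$ has a connected $\Gamma$-cover
\[
\wt Y=\wt X\cup(\partial\wt X\times I)\cup(-\wt X_0).
\]
It is oriented, each $h\in\Gamma$ acts on it with degree $w(h)$, and $\wt Y/\langle t\rangle=\widehat Y$. Let $\varphi\colon\pi_1(Y)\to\Gamma$ be the corresponding epimorphism. Then $w\circ\varphi$ is the orientation character of $Y$.

\subsection{A cobordism and its intersection form}

\begin{definition}
A \emph{filling} is a compact connected $4$-manifold $W$ with $\partial W=Y$, together with an isomorphism $\pi_1(W)\to\Gamma$ which extends $\varphi$ and carries the orientation character of $W$ to $w$.
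\end{definition}

\begin{lemma}\label{bordism}
There is a smooth filling whose universal cover is spin.
\end{lemma}

\begin{proof}
We use the following facts from \cite{KT}. Every $3$-manifold admits a $\Pin$ structure, $\Omega_3^{\Pin}=0$, and the natural map $\Omega_2^{\Spin}\to\Omega_2^{\Pin}$ is injective.

For a space $T$ with a real line bundle $\eta$, let $\mathcal B_*(T)$ be the bordism group of closed $\Pin$ manifolds equipped with a map $f$ to $T$ and an isomorphism of their orientation line bundle with $f^*\eta$. For a point this is $\Omega_*^{\Spin}$. For $\RP^\infty$ with its tautological bundle it is $\Omega_*^{\Pin}$.

Take $T=B\Gamma=\RP^\infty\vee\RP^\infty$, with the line bundle determined by $w$. The Mayer--Vietoris sequence
\[
\Omega_3^{\Pin}\oplus\Omega_3^{\Pin}\longrightarrow\mathcal B_3(B\Gamma)\longrightarrow\Omega_2^{\Spin}\longrightarrow\Omega_2^{\Pin}\oplus\Omega_2^{\Pin}
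\]
shows that $\mathcal B_3(B\Gamma)=0$. Hence $Y$, with any $\Pin$ structure, bounds a $\Pin$ manifold $W$ over $B\Gamma$. We may take $W$ to be connected.

The map $\pi_1(W)\to\Gamma$ is onto. Its kernel is normally generated by finitely many elements, all of which preserve orientation. Perform surgery on circles representing these elements, using the framings for which the $\Pin$ structure extends. The result is a filling. Its universal cover is orientable and $\Pin$, and is therefore spin.
\end{proof}

For a filling $W$, let $R\subset\pi_2(W)=H_2(W;\Lambda)$ be the subgroup generated by the spheres $\Sigma_r$, and put
\[
P(W)=\pi_2(W)/R.
\]
The subgroup $R$ is a submodule. Since the $\Sigma_r$ lie over $\partial W$, we have $\lambda(R,-)=0$, so $\lambda$ descends to $P(W)$.

\begin{lemma}\label{module}
For any filling $W$, the module $P(W)$ is finitely generated and stably free of rank $\chi(W,X_0)$, and $\lambda$ is nonsingular on it. If $\chi(W,X_0)=0$, then $X_0\to W$ is a homotopy equivalence.
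\end{lemma}

\begin{proof}
Put $X_1=X\cup(\partial X\times I)$, so that $Y=X_0\cup X_1$. By Lemma~\ref{cover}, the $\Gamma$-covers of $X_0$ and $X_1$ are connected and have $H_1=0$. The second homology of each has image $R$ in $H_2(W;\Lambda)$. So for $j=0,1$ the exact sequence of the pair gives
\[
H_0(W,X_j;\Lambda)=H_1(W,X_j;\Lambda)=0,\qquad H_2(W,X_j;\Lambda)=P(W).
\]
It follows that both pairs have vanishing homology and cohomology in degrees at most one, with any coefficient module. By Poincar\'e--Lefschetz duality, the same is true in degrees at least three.

Thus the finite free chain complex of $(W,X_0)$ has homology only in degree two, and no cohomology in degree three with any coefficients. By \cite[Lemma 2.3]{Wall}, $P(W)$ is finitely generated and stably free, and its rank is $\chi(W,X_0)$. The adjoint of $\lambda$ is the composite of isomorphisms
\[
P(W)=H_2(W,X_1;\Lambda)\cong H^2(W,X_0;\Lambda)\cong P(W)^*,
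\]
with the usual conjugation of module structures. So $\lambda$ is nonsingular.

If the rank is zero, then $P(W)\oplus\Lambda^m\cong\Lambda^m$ for some $m$. Since $\Lambda$ is Noetherian, $P(W)=0$. The inclusion $X_0\to W$ then induces isomorphisms on $\pi_1$ and on the homology of universal covers, so it is a homotopy equivalence.
\end{proof}

Unlike $\lambda$, the function $\mu$ does not descend to $P(W)$. The next lemma, a form of the Borsuk--Ulam phenomenon, says exactly how it fails to do so.

\begin{lemma}\label{borsuk}
Let $W$ be a smooth filling with spin universal cover. Then $\mu(\Sigma_r)=r$ for every reflection $r$.
\end{lemma}

\begin{proof}
The projective plane $\Sigma_r/r$ is two-sided in $Y$. Push it into a collar of $\partial W$, where it has a neighborhood $\RP^2\times\RR^2$. The corresponding component of the preimage in the universal cover is $S^2\times\RR^2$. It is disjoint from its translates by elements other than $1$ and $r$, and $r$ acts on it by $(x,v)\mapsto(-x,v)$.

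Represent $\Sigma_r$ by the graph of the map $S^2\to\RR^2$ given by $(x_1,x_2,x_3)\mapsto(x_1,x_2)$. This sphere has trivial normal bundle. Its image under $r$ is the graph of $(x_1,x_2,x_3)\mapsto-(x_1,x_2)$. The two graphs meet transversely, at the two points with $x_1=x_2=0$, and $r$ exchanges these points. The image in $W$ is therefore a framed immersed sphere with a single double point, whose group element is $r$. Its sign is immaterial, because $2r=0$ in $Q$.
\end{proof}

\subsection{Strongly positive amphichiral knots}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Let $W$ be a filling as in Lemma~\ref{bordism}. Connected sum with $S^2\times S^2$ gives another such filling and adds a hyperbolic summand to $\pi_2(W)$. So by Lemma~\ref{module} we may assume that $P(W)$ is free.

Choose a splitting of $\pi_2(W)\to P(W)$, and use it to regard $P(W)$ as a submodule of $\pi_2(W)$. The restriction of $(\lambda,\mu)$ is a nonsingular quadratic form on $P(W)$. By Proposition~\ref{metabolic}, after further connected sums with $S^2\times S^2$, the module $P(W)$ has a basis $x_1,\dots,x_k,y_1,\dots,y_k$ with
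\[
\lambda(x_i,x_j)=0,\qquad\lambda(x_i,y_j)=\delta_{ij}.
\]
In particular, $\chi(W,X_0)=2k$.

By Lemma~\ref{kernel}, there are finite sets $J_i$ of reflections such that $\mu(x_i)=\sum_{r\in J_i}r$. Define
\[
x_i'=x_i+\sum_{r\in J_i}\Sigma_r\in\pi_2(W).
\]
Since $\lambda(R,-)=0$, we still have $\lambda(x_i',x_j')=0$ and $\lambda(x_i',y_j)=\delta_{ij}$. For the same reason, \eqref{quad} and Lemma~\ref{borsuk} give
\[
\mu(x_i')=\mu(x_i)+\sum_{r\in J_i}\mu(\Sigma_r)=2\sum_{r\in J_i}r=0.
\]

All of these classes are represented by framed immersed spheres, and $\Gamma$ is good. By Theorem~\ref{spheres}, the $x_i'$ are represented by disjoint framed locally flat spheres with geometric duals. Let $E$ be the result of surgery on them.

The dual spheres show that the meridians are null-homotopic in the complement. So the surgeries do not change the fundamental group, and $E$ is again a filling. Each surgery lowers the Euler characteristic by two, so $\chi(E,X_0)=0$. By Lemma~\ref{module}, $X_0\to E$ is a homotopy equivalence. The double cover of $E$ corresponding to $\langle t\rangle\subset\Gamma$ extends $\widehat Y$. Proposition~\ref{reduction} now gives the required disk.
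\end{proof}

\begin{example}
Suppose that, for some splitting, $P(W)$ has a basis $e,f$ with
\[
\lambda(e,e)=\lambda(f,f)=0,\qquad\lambda(e,f)=1,\qquad\mu(e)=a,\qquad\mu(f)=b.
\]
This is a quadratic refinement of the nil form with $V=\ZZ$. Neither $e$ nor $f$ can be represented by an embedded sphere. However, $e+\Sigma_a$ has the same image as $e$ in $P(W)$, and $\mu(e+\Sigma_a)=2a=0$. Surgery on this class produces the disk exterior.
\end{example}

\section{Periodic knots and symmetries of prime order}\label{sec-periodic}

In this section we prove Theorem~\ref{periodic} and Corollary~\ref{dichotomy}. The examples come from Levine's method of realizing link polynomials \cite{Lev}, which Davis and Livingston applied to periodic knots in \cite{DL}.

\begin{lemma}\label{link}
For every $q\geq 2$ there is a link $K_*\cup A$ with linking number one, with $A$ unknotted, and with Alexander polynomial
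\[
\Phi(t,y)=1+(t+t^{-1}-2)-(ty^q+t^{-1}y^{-q}-y^q-y^{-q}).
\]
Here $t$ and $y$ correspond to the meridians of $K_*$ and $A$.
\end{lemma}

\begin{proof}
Let $U\cup A$ be the Hopf link. Its exterior $T$ has fundamental group $\ZZ^2=\langle t,y\rangle$. For a null-homotopic knot $c\subset T$ with framing $+1$ in $S^3$, choose a lift $\tilde c$ to the universal cover and set
\[
\Phi_c=\sum_{h\in\ZZ^2}\operatorname{lk}(\tilde c,h\tilde c)\,h,
\]
where the constant term is the lifted framing. After surgery on $c$, the first homology of the $\ZZ^2$-cover is $\ZZ[t^{\pm1},y^{\pm1}]/(\Phi_c)$. A crossing change of $c$ with double point loop $h$ changes $\Phi_c$ by $\pm(h+h^{-1}-2)$, and finger moves realize every $h$ with either sign.

Make such a crossing change, and let $\delta$ be the short arc along which it could be undone. Drag the middle of $\delta$ once across $U$, and perform the reverse crossing change along the dragged arc. With the appropriate direction of dragging, its double point loop is $th$. Together, the two changes add
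\[
\varepsilon\,(th+t^{-1}h^{-1}-h-h^{-1})
\]
to $\Phi_c$, where we can choose $\varepsilon=\pm1$. They do not change the isotopy class of $c$ in $S^3-A$, because the dragging is an isotopy there.

Start with a small unknot, for which $\Phi_c=1$, and apply this operation with $(h,\varepsilon)=(1,+1)$ and $(h,\varepsilon)=(y^q,-1)$. The resulting curve has $\Phi_c=\Phi$ and is trivial in $S^3-A$. Surgery on it therefore gives $S^3$, with $A$ still unknotted. Let $K_*$ be the image of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Let $K$ be the preimage of $K_*$ in the $q$-fold cyclic cover of $S^3$ branched over $A$. It is a $q$-periodic knot. Since the linking number is one, the Torres condition and Murasugi's formula \cite{Mur} give
\[
\Delta_K(t)\doteq\prod_{\zeta^q=1}\Phi(t,\zeta)=1.
\]

Suppose that $K$ has an equivariant slice disk $D$. By Smith theory and local linearity, each subgroup of $G$ of prime order fixes a disk in $B^4$ bounded by the axis. The fixed set of $G$ has a $2$-dimensional component containing the axis, and this component is open and closed in each of those disks. So they all coincide with a single disk $F$, and $G$ acts freely on $B^4-F$.

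The action on $D$ is free on the boundary, so it is conjugate to a rotation and has exactly one fixed point. By Definition~\ref{def-slice}, $D$ and $F$ are complementary linear subspaces near this point.

The quotient $B^4/G$ is a compact $4$-manifold with boundary $S^3$. It is simply connected, because $G$ has a fixed point, and it is rationally acyclic. Hence it is contractible. Remove the image of a small linear ball around $D\cap F$. What remains is homeomorphic to $S^3\times I$ by \cite{FQ}, and in it the images of $D$ and $F$ form a locally flat concordance from $K_*\cup A$ to the Hopf link.

By the theorem of Kawauchi \cite{Kaw} and Nakagawa \cite{Nak} on concordant links, there are non-zero $f_1,f_2\in\ZZ[t^{\pm1},y^{\pm1}]$ such that
\[
\Phi\, f_1\bar f_1\doteq f_2\bar f_2,\qquad\text{where }\bar f(t,y)=f(t^{-1},y^{-1}).
\]
(The theorem rests on duality in the concordance exterior, and applies to locally flat annuli because they have normal bundles \cite[\S 9.3]{FQ}.) Both sides are symmetric, so they agree up to sign. On the torus $|t|=|y|=1$ this reads $\Phi|f_1|^2=\pm|f_2|^2$, so $\Phi$ does not change sign there. This is a contradiction, since
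\[
\Phi(1,1)=1\qquad\text{and}\qquad\Phi(-1,e^{\pi i/q})=-7.\qedhere
\]
\end{proof}

Notice that $\Phi\equiv 1$ modulo $y^q-1$. The Murasugi polynomial of $K$ is therefore trivial, and these examples satisfy the factorization condition of Davis and Naik \cite{DN}.

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
Suppose that no element of $G=\langle g\rangle$ has a circle as its fixed point set, and let $K$ be an invariant knot with $\Delta_K(t)\doteq 1$. An orientation preserving isometry of $S^3$ with a fixed point is either the identity or a rotation about a circle. So if $g$ preserves orientation, then $G$ acts freely and Theorem~\ref{main}(1) applies.

If $g$ reverses orientation, it has a fixed point, and hence $g^2=1$. Its fixed set is then a pair of points or a $2$-sphere. In the first case, $K$ is strongly positive or strongly negative amphichiral, and we apply Theorem~\ref{main}(2) or \cite[Theorem 1.2]{BC}. The disk constructed in \cite{BC} is the cocore of a handle with a linear action, so it satisfies Definition~\ref{def-slice}.

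In the second case, write $B^4=B^3\times[-1,1]$, with $g$ reversing the last coordinate. If $K$ lies in the fixed sphere, it bounds a disk in the fixed ball. Otherwise it meets the sphere in two points, and after an equivariant isotopy it bounds $\gamma\times[-1,1]$ for a properly embedded arc $\gamma\subset B^3$. This proves the first statement.

Finally, a group of prime order $q$ whose fixed set is a circle is the group of rotations of order $q$ about that circle. The converse therefore follows from Theorem~\ref{periodic}.
\end{proof}

\end{document}
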